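\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\nU}[1]{\|#1\|_{\U}}

\begin{document}

\title[The best constant for the countably branching tree]{The best constant for embedding the countably branching tree into a Banach space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Banach space such that $X$ or $X^*$ has Szlenk index larger than $\omega$. We show that the tree of finite sequences of integers, with its hyperbolic distance, embeds into $X$ with distortion at most $2+\eps$ for every $\eps>0$. It embeds into no other Banach space. This is the optimal form of a theorem of Baudier, Kalton and Lancien: there is a reflexive space for which $2+\eps$ cannot be replaced by $2$. We also show that every number in $[1,2]$ occurs as the infimal distortion of the tree, and that the constant $2$ remains optimal among spaces containing all the trees of finite height isometrically.
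\end{abstract}

\maketitle

\section{Introduction}

The Ribe program, which grew out of \cite{Ri}, seeks to describe linear properties of Banach spaces in terms of distances alone. It began with Bourgain's theorem \cite{Bo}: a Banach space fails to be superreflexive exactly when the finite dyadic trees embed into it with uniformly bounded distortion. Baudier \cite{Ba} replaced this family by the infinite dyadic tree. Baudier, Kalton and Lancien \cite{BKL} then found the asymptotic counterpart of these results, in which the trees are countably branching. The purpose of this paper is to determine the best constant in their theorem.

We first fix the terminology. Banach spaces are real and need not be separable. The \emph{distortion} of an injective map $f$ between metric spaces is $\|f\|_{Lip}\|f^{-1}\|_{Lip}$. For a metric space $M$ and a Banach space $X$, we write $c_X(M)\in[1,\infty]$ for the infimum of the distortions of the injective maps from $M$ into $X$. Let $T_N=\bigcup_{i=0}^N\N^i$ and $T_\infty=\bigcup_N T_N$, ordered by extension. The length of $s$ is $|s|$, its predecessor is $s^-$, and $\frown$ denotes concatenation. If $u$ is the greatest common ancestor of $s$ and $s'$, the \emph{hyperbolic distance} between them is
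\[
\rho(s,s')=d+d',\qquad\text{where } d=|s|-|u|,\quad d'=|s'|-|u|.
\]
In the presence of a pair $s,s'$, the letters $u,d,d'$ always have this meaning. The Szlenk index of $X$, whose definition is recalled below, is denoted $\Sz(X)$.

\begin{Thm}[Baudier, Kalton and Lancien \cite{BKL}]\label{bkl}
For a separable reflexive Banach space $X$, the following are equivalent.

(i) $c_X(T_\infty)<\infty$.

(ii) $\sup_N c_X(T_N)<\infty$.

(iii) $\Sz(X)>\omega$ or $\Sz(X^*)>\omega$.
\end{Thm}

For reflexive $X$, condition (iii) means that $X$ has no equivalent asymptotically uniformly smooth norm or no equivalent asymptotically uniformly convex norm. It is also shown in \cite{BKL} that (iii) implies (i) for every separable $X$, with a universal bound on the distortion. When $\Sz(X)>\omega$, the bounds obtained there are $8+\eps$ for the trees $T_N$ and $864$ for $T_\infty$. When $\Sz(X^*)>\omega$ and $X$ is not reflexive, a separate construction gives a larger, unspecified constant.

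Later work has mostly concerned the opposite implication. It was related to Rolewicz's property $(\beta)$ in \cite{DKLR}, made quantitative in \cite{BZ} and \cite{BG}, and extended to quasi-reflexive spaces by Perreau \cite{Pe}. A recent account is \cite[Chapter 14]{BL}. To our knowledge the best constant in (i) has not been determined. Our main result is the following.

\begin{Thm}\label{main}
For an arbitrary Banach space $X$, the following are equivalent.

(i) $c_X(T_\infty)\le 2$.

(ii) $\sup_N c_X(T_N)<\infty$.

(iii) $\Sz(X)>\omega$ or $\Sz(X^*)>\omega$.
\end{Thm}

Thus any uniform bound for the finite trees improves itself to the bound $2+\eps$ for the infinite tree. The constant cannot be lowered, even for the finite trees, and $\eps$ cannot be removed.

\begin{Thm}\label{sharp}
There is a separable reflexive Banach space $X$ such that $\sup_N c_X(T_N)=c_X(T_\infty)=2$ and no embedding of $T_\infty$ into $X$ has distortion $2$.
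\end{Thm}

So $T_\infty$ embeds with distortion at most $C$ into all the spaces satisfying (iii) if and only if $C>2$. One could still hope for a better constant when the finite trees embed very well. Our last theorem excludes this.

\begin{Thm}\label{range}
Let $1\le\alpha\le\beta<2$ with $\beta>1$. There is a separable reflexive Banach space $X$ such that $c_X(T_N)=\alpha$ for all $N\ge1$ and $c_X(T_\infty)=\beta$.
\end{Thm}

We now recall the Szlenk index. For a weak$^*$-compact set $K\subset X^*$ and $\delta>0$, let $s_\delta K$ be the set of points of $K$ all of whose relative weak$^*$-neighborhoods have diameter at least $\delta$. Iterate this operation, taking intersections at limit ordinals. Then $\Sz(X,\delta)$ is the first ordinal $\xi$ with $s_\delta^\xi B_{X^*}=\emptyset$, or $\infty$ if there is none, and $\Sz(X)=\sup_\delta\Sz(X,\delta)$. By compactness, $\Sz(X)\le\omega$ if and only if $\Sz(X,\delta)$ is finite for every $\delta>0$.

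The paper is organized as follows. Section 2 contains the proof that (iii) implies (i) in Theorem \ref{main}. The difficulty is to pass from finite to infinite height without losing a factor. Slow transitions between embeddings were used for locally finite metric spaces in \cite{OO} and \cite{CO}, with loss $3+\eps$ in the latter paper. Here we interpolate between edge vectors, and we first stabilize the norm along the whole transition so that the loss is only $1+\eps$. A single construction covers both alternatives in (iii). In Section 3 we give a short proof that (ii) implies (iii) without reflexivity, which is needed to state Theorem \ref{main} for all spaces. Theorems \ref{sharp} and \ref{range} are proved in Sections 4 and 5.

\section{Construction of embeddings with distortion $2+\eps$}

We begin with some notation for iterated limits, a device used in \cite{MMT} and \cite{BKL}. A \emph{frame} is a finite or infinite sequence of \emph{levels} $(I_k,\U_k)$, where $\U_k$ is an ultrafilter on a set $I_k$. Put $\Omega_k=I_1\times\dots\times I_k$ and $\Omega_0=\{\emptyset\}$. A function on $\Omega_h$ is also regarded as a function on $\Omega_{h'}$ for $h'\ge h$. If $g$ is a bounded function from $\Omega_h$ into a dual space, we set
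\[
\E_kg=\lim_{i_{k+1},\U_{k+1}}\cdots\lim_{i_h,\U_h}g(i_1,\dots,i_h)\quad(k<h),\qquad \E_kg=g\quad(k\ge h),
\]
with weak$^*$ limits. For $Y$-valued functions the limits are taken in $Y^{**}$. We use the seminorm $\nU{g}=\E_0\|g\|$.

A set $A\subset\Omega_h$ is \emph{large} if $\E_01_A=1$. The large sets form an ultrafilter, the product of $\U_1,\dots,\U_h$, and $\E_0$ is the limit along it. Hence consecutive levels can be \emph{merged} into one without changing $\nU{\cdot}$. Inserting levels on which a function does not depend is equally harmless.

A \emph{null process} in $Y$ is a finite or infinite sequence of bounded maps $x_j:\Omega_j\to Y$ such that $\nU{x_j}\le1$ and $\E_{j-1}x_j=0$. A \emph{convex block sequence} in $\R^n$ is a sequence $w_1,\dots,w_m$ of probability vectors with successive supports. If $(x_j)_{j\le n}$ is a null process, then so is $(\sum_jw_i(j)x_j)_{i\le m}$, once the levels have been merged into $m$ consecutive groups containing the supports of the $w_i$.

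The first lemma is the blocking argument of James \cite{Ja}.

\begin{Lem}\label{james}
Given $m,q\in\N$ and $\eta>0$, there is $n\in\N$ with the following property. For any $q$ seminorms on $\R^n$ which are at most $1$ on the unit vectors, there is a convex block sequence $w_1,\dots,w_m$ such that each of the seminorms has oscillation at most $\eta$ on $\conv\{w_1,\dots,w_m\}$.
\end{Lem}

\begin{proof}
Let $q=1$. We may assume $m\ge2$. Take $k\ge1/\eta$ and $n=m^k$. For an $m$-adic interval $J$, let $\theta(J)$ be the minimum of the seminorm on $\conv\{e_j:j\in J\}$. Let $\theta_l$ be the maximum of $\theta(J)$ over the $m$-adic intervals of length $m^l$. Since $1\ge\theta_0\ge\dots\ge\theta_k\ge0$, there is $l<k$ with $\theta_l-\theta_{l+1}\le\eta$. Choose $J$ of length $m^{l+1}$ with $\theta(J)=\theta_{l+1}$, and a minimizer $w_i$ for each of its $m$ subintervals of length $m^l$. On $\conv\{w_i\}$ the seminorm lies in $[\theta_{l+1},\theta_l]$.

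For general $q$, treat the seminorms one after another. The conclusion for a given seminorm survives further convex blockings.
\end{proof}

The next statement is a form of the known description of the Szlenk index by weakly null $\ell_1^+$-trees \cite{AJO,Ca}. We prove the version that we need.

\begin{Prop}\label{finite}
Suppose that $\Sz(Y)>\omega$. For all $n\in\N$ and $\eta>0$ there is a null process $(x_j)_{j\le n}$ in $Y$ such that $\nU{x}\ge1-\eta$ for every $x\in\conv\{x_1,\dots,x_n\}$.
\end{Prop}

\begin{proof}
Choose $\delta>0$ such that $K_l=s^l_{7\delta}B_{Y^*}$ is nonempty for all finite $l$. Let $y^*\in K_{l+1}$ and let $F\subset Y^*$ be a finite dimensional subspace containing $y^*$. There is a net $(y_a^*)$ in $K_l$, weak$^*$-convergent to $y^*$, with $\|y^*_a-y^*\|>3\delta$.

We claim that eventually $\operatorname{dist}(y_a^*,F)>\delta$. Otherwise, along a subnet, $\|y_a^*-f_a\|\le\delta$ with $f_a\in F$ converging in norm to some $f$. Then $\|y^*-f\|\le\delta$, so $\limsup\|y_a^*-y^*\|\le2\delta$ along this subnet, which is absurd. Consequently, for all large $a$ there is $x\in B_Y$ annihilated by $F$ with $y_a^*(x)>\delta$.

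Take for each level the set of finite dimensional subspaces of $Y^*$, with an ultrafilter containing all the sets $\{F:F\supset F_0\}$. Start from $x_0^*\in K_n$. The previous paragraph lets us choose recursively $x_j^*\in K_{n-j}$ and $x_j\in B_Y$, both depending on $(F_1,\dots,F_j)$, such that $F_j$ annihilates $x_j$ and $x_j^*(x_i)>\delta$ for all $i\le j$. Thus there are null processes of every finite length with $\nU{x}\ge\delta$ on their convex hull.

Apply Lemma \ref{james} to a long enough such process. We obtain a null process of length $n$ on whose convex hull $\nU{\cdot}$ has maximum $\theta\ge\delta$ and oscillation at most $\eta\delta$. It remains to divide by $\theta$.
\end{proof}

If $Y$ is reflexive, one cannot expect an infinite process with this property. The main step is to obtain it on all the windows
\[
W_h=\{j\in\N:\ h/R\le j\le h\},
\]
where $R\ge2$ is a fixed, arbitrarily large, integer.

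\begin{Prop}\label{infinite}
Suppose that $\Sz(Y)>\omega$, and let $\eps>0$ and $R\ge2$. There is an infinite null process $(z_j)$ in $Y$ such that

(a) $\nU{z}\ge1-\eps$ for all $h\in\N$ and all $z\in\conv\{z_j:j\in W_h\}$;

(b) for each $k$, only finitely many $z_j$ depend on the $k$-th variable.
\end{Prop}

\begin{proof}
Take an integer $K\ge2$ such that $\eta=1/K$ satisfies $20\eta\le\eps$. Let $J_l=[R^l,R^{l+1})\cap\N$ for $l\ge0$. For $p\ge0$ put
\[
S_p=\bigcup_{i=0}^KJ_{p(K+1)+i},\qquad \lambda_j=\frac iK\quad\text{for } j\in J_{p(K+1)+i}.
\]
Let $n_p$ be given by Lemma \ref{james} for $m=|S_p|$, $q=K+1$ and $\eta$, and set $n_{-1}=0$. For each $p\ge0$, let $x^p$ be a process of length $n_{p-1}+n_p$ as in Proposition \ref{finite}, over its own frame.

We list the levels of all these frames in a single frame, made of consecutive groups $G_0,G_1,\dots$. The group $G_p$ consists of the last $n_p$ levels of $x^p$ and the first $n_p$ levels of $x^{p+1}$, taken alternately. The levels of each process remain in their original order.

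If $U$ and $V$ are linear combinations of terms of $x^p$ and $x^{p+1}$ respectively, then
\begin{equation}\label{indep}
\nU{U+V}\ge\max(\nU{U},\nU{V}).
\end{equation}
Indeed, choose a $B_{Y^*}$-valued function $\varphi$, depending only on the variables of $x^p$, with $\langle\varphi,U\rangle=\|U\|$. Let $v$ be a term of $x^{p+1}$ whose last variable is the $k$-th of the common frame. Since $\E_k\varphi$ does not depend on that variable,
\[
\E_{k-1}\langle\varphi,v\rangle=\E_{k-1}\langle\E_k\varphi,v\rangle=0.
\]
Hence $\nU{U+V}\ge\E_0\langle\varphi,U+V\rangle=\nU{U}$. The other estimate is symmetric.

Merge the levels of $G_p$ in consecutive pairs, and apply Lemma \ref{james} to the seminorms
\[
w\longmapsto\Big\|\sum_{i=1}^{n_p}w(i)\big((1-\lambda)x^p_{n_{p-1}+i}+\lambda x_i^{p+1}\big)\Big\|_{\U},\qquad \lambda\in\Big\{0,\frac1K,\dots,1\Big\}.
\]
Index the resulting blocks by $S_p$, and merge the levels of $G_p$ accordingly. Doing this for all $p$ gives a frame indexed by $\bigcup_pS_p=\N$, and two null processes $(U_j)$ and $(V_j)$ over it. For $j\in S_p$, the function $U_j$ is a convex combination of terms of $x^p$, and $V_j$ is a convex combination of terms of $x^{p+1}$. Put
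\[
y_j(\lambda)=(1-\lambda)U_j+\lambda V_j,\qquad \phi_p(\lambda)=\max_{j\in S_p}\nU{y_j(\lambda)}.
\]
By the choice of the blocks, for $\lambda$ in the above grid,
\begin{equation}\label{stable}
\nU{y}\ge\phi_p(\lambda)-\eta\qquad\text{for all }y\in\conv\{y_j(\lambda):j\in S_p\}.
\end{equation}
The function $\phi_p$ is $2$-Lipschitz, and \eqref{indep} gives $\frac14\le\frac{1-\eta}2\le\phi_p\le1$.

We now define
\[
z_j=\frac{y_j(\lambda_j)}{\phi_p(\lambda_j)}\qquad(j\in S_p).
\]
This is a null process. For $j\in S_p$, the function $z_j$ depends only on levels from $G_{p-1}$ and $G_p$, which proves (b).

A window $W_h$ meets at most two of the sets $J_l$, and they are consecutive. Suppose first that $W_h\subset S_p$, and put $\lambda=\lambda_h$. For $j\in W_h$ we have $|\lambda_j-\lambda|\le\eta$, so
\[
\Big\|z_j-\frac{y_j(\lambda)}{\phi_p(\lambda)}\Big\|_{\U}\le\frac{\nU{y_j(\lambda_j)-y_j(\lambda)}+|\phi_p(\lambda_j)-\phi_p(\lambda)|}{\phi_p(\lambda_j)}\le16\eta.
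\]
By \eqref{stable}, every convex combination of these $z_j$ has seminorm at least $1-4\eta-16\eta\ge1-\eps$.

Suppose next that $W_h$ meets both $S_p$ and $S_{p+1}$. Then $z_j=V_j/\phi_p(1)$ on $W_h\cap S_p$ and $z_j=U_j/\phi_{p+1}(0)$ on $W_h\cap S_{p+1}$. A convex combination of these functions is a convex combination of terms of $x^{p+1}$, multiplied by a number at least $1$. Its seminorm is therefore at least $1-\eta$.
\end{proof}

We next extract a system of vectors and functionals indexed by $T_\infty$.

\begin{Prop}\label{system}
Suppose that $\Sz(Y)>\omega$, and let $Z$ be a subspace of $Y^*$ such that $B_Z$ is weak$^*$-dense in $B_{Y^*}$. Let $0<\eps<\frac12$ and $R\ge2$. There are $y_t\in B_Y$ and $y_t^*\in B_Z$, for $t\in T_\infty\setminus\{\emptyset\}$, such that whenever $|s|\le R|t|$,
\[
y_s^*(y_t)\ge1-2\eps\quad\text{if }t\le s,\qquad |y_s^*(y_t)|\le2\eps\quad\text{if }t\not\le s.
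\]
\end{Prop}

\begin{proof}
Let $(z_j)$ be given by Proposition \ref{infinite}. Replacing $z_j$ by $z_j/\max(1,\|z_j\|)$ preserves all its properties, so we assume that $z_j$ takes values in $B_Y$.

Let $A_h\subset\Omega_h$ be the set of points at which all convex combinations of the $z_j$, $j\in W_h$, have norm greater than $1-2\eps$. Using (a) on a finite net of the simplex, we see that $A_h$ is large. By the Hahn--Banach theorem and the density of $B_Z$, there is $\varphi_h:\Omega_h\to B_Z$ such that
\begin{equation}\label{norming}
\langle\varphi_h,z_j\rangle>1-2\eps\quad\text{on }A_h,\qquad j\in W_h.
\end{equation}

Call $\xi\in\Omega_k$ \emph{good} if $(\E_k1_{A_h})(\xi)=1$ for all $h$. The empty sequence is good, and a good point of $\Omega_h$ belongs to $A_h$. If $\xi\in\Omega_{k-1}$ is good, then $\xi\frown i$ is good for $\U_k$-almost all $i$. Indeed, the condition for each single $h$ holds for almost all $i$. By (b), all but finitely many of the functions $1_{A_h}$ do not depend on the $k$-th variable, and for these the condition is automatic.

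Enumerate $T_\infty$ as $t_0=\emptyset,t_1,t_2,\dots$, with every node after its predecessor. We choose inductively good points $\xi_t\in\Omega_{|t|}$ of the form $\xi_t=\xi_{t^-}\frown i$, and we write
\[
y_t=z_{|t|}(\xi_t)\quad(t\ne\emptyset),\qquad \psi_{h,t}=(\E_{|t|}\varphi_h)(\xi_t)\in B_{Y^*}\quad(h\ge\max(1,|t|)).
\]
For $t=t_n$ we impose the following conditions, for all $m<n$:
\begin{align}
|\psi_{h,t_m}(y_t)|&\le\eps&&\text{if }\max(1,|t_m|)\le h\le R|t|,\label{past}\\
|(\psi_{h,t}-\psi_{h,t^-})(y_{t_m})|&\le2^{-n}\eps&&\text{if }m\ge1\text{ and }|t|\le h\le R|t_m|.\label{future}
\end{align}
These are finitely many conditions. Each holds for almost all $i$, because along $\U_{|t|}$ the vector $y_t$ tends weakly to $0$ and $\psi_{h,t}$ tends weak$^*$ to $\psi_{h,t^-}$.

Put $y_s^*=\varphi_{|s|}(\xi_s)=\psi_{|s|,s}\in B_Z$, and let $h=|s|\le R|t|$. If $t\le s$, the required estimate is \eqref{norming}. If $t\not\le s$, let $w$ be the last node $\le s$ which is enumerated before $t$. Then $|\psi_{h,w}(y_t)|\le\eps$ by \eqref{past}. The nodes $v$ with $w<v\le s$ are enumerated after $t$. Summing \eqref{future} over them gives $|(\psi_{h,s}-\psi_{h,w})(y_t)|\le\eps$.
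\end{proof}

We can now prove that (iii) implies (i) in Theorem \ref{main}, in a slightly more precise form.

\begin{Thm}\label{embed}
If $\Sz(X)>\omega$ or $\Sz(X^*)>\omega$, then for every $\eta>0$ there is $F:T_\infty\to X$ such that
\[
(1-\eta)\max(d,d')\le\|F(s)-F(s')\|\le d+d'\qquad(s,s'\in T_\infty).
\]
\end{Thm}

\begin{proof}
Choose $\eps\in(0,\frac12)$ and $R\ge 2$ with $6\eps+3/R\le\eta$. If $\Sz(X)>\omega$, apply Proposition \ref{system} with $Y=X$ and $Z=X^*$, and put
\[
F(s)=\sum_{\emptyset<t\le s}y_t.
\]
Otherwise apply it with $Y=X^*$ and $Z=X$, as Goldstine's theorem allows, and put
\[
F(s)=\sum_{\emptyset<t\le s}y_t^*.
\]
In both cases $F$ takes values in $X$ and is $1$-Lipschitz.

Let $s\ne s'$ with $d\ge d'$. Then $F(s)-F(s')$ is the sum over $u<t\le s$ minus the sum over $u<t\le s'$. Since $|s|/R\le|u|+d/R$,
\begin{equation}\label{low}
\text{each of the two sums has at most $d/R$ terms with }|t|<|s|/R.
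\end{equation}
In the first case we evaluate $y_s^*$ on $F(s)-F(s')$, and we obtain at least
\[
(1-1/R)(1-2\eps)d-2\eps d-2d/R\ge(1-\eta)d.
\]
In the second case, let $v$ be the first node with $u<v\le s$ and $|v|\ge|s|/R$. Every node $t$ in the two sums satisfies $|t|\le R|v|$. At least $(1-1/R)d$ nodes of the first sum satisfy $v\le t$, and no node of the second sum does. Evaluating $y_v$ on $F(s)-F(s')$, we obtain at least
\[
(1-1/R)(1-2\eps)d-4\eps d\ge(1-\eta)d.\qedhere
\]
\end{proof}

\section{On the non-embeddability of the trees in general spaces}

The following theorem completes the proof of Theorem \ref{main}. The selection of a suitable scale follows \cite{BKL}, and the use of two interlaced branches comes from Perreau's proof of the quasi-reflexive case \cite{Pe}. No renorming theorem is needed.

\begin{Thm}\label{converse}
If $\Sz(X)\le\omega$ and $\Sz(X^*)\le\omega$, then $\sup_Nc_X(T_N)=\infty$.
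\end{Thm}

\begin{Lem}\label{jumps}
Suppose that $\Sz(Y,\delta)$ is finite. Let $g:\Omega_h\to B_{Y^*}$ and $k_0\le\dots\le k_m$. Then
\[
\sum_{i=1}^m\nU{\E_{k_i}g-\E_{k_{i-1}}g}\le\delta m+2\Sz(Y,\delta).
\]
\end{Lem}

\begin{proof}
Put $g_i=\E_{k_i}g$. Suppose that $g_i$ lies in a weak$^*$-compact set $K$ on a large set. Then so does $g_{i-1}$. If moreover $\nU{g_i-g_{i-1}}>\delta$, then on a large set the value of $g_{i-1}$ is a weak$^*$ limit of points of $K$ at distance more than $\delta$ from it, so it lies in $s_\delta K$. Descending from $i=m$ and $K=B_{Y^*}$, we see that fewer than $\Sz(Y,\delta)$ terms of the sum exceed $\delta$. Every term is at most $2$.
\end{proof}

From now on we fix a non-principal ultrafilter $\U$ on $\N$ and use the frame all of whose levels are $(\N,\U)$. Thus $\Omega_j$ is the $j$-th level of the tree. For a map $f$ from $T_N$ or $T_\infty$ into $X$, we write $z_j(s)=f(s)-f(s^-)$ for $|s|=j$. An embedding with distortion at most $D$ is always scaled so that
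\begin{equation}\label{scaled}
\rho(s,s')/D\le\|f(s)-f(s')\|\le\rho(s,s').
\end{equation}

\begin{proof}[Proof of Theorem \ref{converse}]
Fix $\delta>0$ and integers $n,m\ge2$ with $\Sz(X,\delta)\le\delta n$ and $\Sz(X^*,\delta)\le\delta m$. Let $N=n^m$ and let $f:T_N\to X$ satisfy \eqref{scaled}. We show that $D\ge1/(6\delta)$.

For $1\le j\le N$ and $0\le k\le m$, let $a_k(j)$ be the largest multiple of $n^k$ which is smaller than $j$. For $k\ge1$ put
\[
\theta_{j,k}=\nU{\E_{a_{k-1}(j)}z_j-\E_{a_k(j)}z_j}.
\]
Lemma \ref{jumps}, with $Y=X^*$, gives $\sum_{k=1}^m\theta_{j,k}\le3\delta m$ for every $j$. By averaging, there are $k$ and a multiple $a<N$ of $n^k$ such that $\sum_{j=a+1}^{a+n^k}\theta_{j,k}\le3\delta n^k$. Put $\ell=n^{k-1}$ and $b_i=a+i\ell$. For $1\le i\le n$ define
\[
y_i=\frac1\ell\sum_{b_{i-1}<j\le b_i}z_j,\qquad\delta_i=\nU{\E_{b_{i-1}}y_i-\E_ay_i}.
\]
Then $\sum_i\delta_i\le3\delta n$.

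Consider a second frame with levels numbered $0,\dots,n$ and carrying the product ultrafilters. The variable of level $0$ is $u\in\N^a$, and that of level $i\ge1$ is $(\sigma_i,\sigma_i')\in\N^\ell\times\N^\ell$. Let $\E_i'$ denote the limit over the levels after $i$. For the rest of the proof, $\nU{\cdot}$ refers to this frame. Put
\[
s=u\frown\sigma_1\frown\dots\frown\sigma_n,\quad s'=u\frown\sigma_1'\frown\dots\frown\sigma_n',\quad w_i=y_i(s)-y_i(s').
\]
We have $\E'_{i-1}w_i=(\E_{b_{i-1}}y_i)(s)-(\E_{b_{i-1}}y_i)(s')$, and $\E_ay_i$ takes the same value at $s$ and $s'$. Therefore $\nU{\E'_{i-1}w_i}\le2\delta_i$. Also $\sum_iw_i=(f(s)-f(s'))/\ell$, and $\rho(s,s')=2n\ell$ on a large set. Hence $\nU{\sum_iw_i}\ge2n/D$.

Choose a $B_{X^*}$-valued function $\varphi$ which norms $\sum_iw_i$ pointwise, and put $\varphi_i=\E_i'\varphi$. The function $w_i$ takes values in $2B_X$ and does not depend on the levels after $i$. Thus
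\[
\E'_{i-1}\langle\varphi,w_i\rangle=\E'_{i-1}\langle\varphi_i-\varphi_{i-1},w_i\rangle+\langle\varphi_{i-1},\E'_{i-1}w_i\rangle.
\]
Take the remaining limits, sum over $i$, and apply Lemma \ref{jumps} with $Y=X$. This yields
\[
\frac{2n}D\le2\sum_{i=1}^n\nU{\varphi_i-\varphi_{i-1}}+2\sum_{i=1}^n\delta_i\le12\delta n.\qedhere
\]
\end{proof}

\section{On the optimality of the constant}

We need some elementary facts about limits along an ultrafilter. Let $1<r<\infty$. If $(w_\sigma)$ is bounded and coordinatewise null in $\ell_r$, respectively in $c_0$, and $v$ lies in the same space, then
\begin{equation}\label{disjoint}
\begin{aligned}
\lim_\sigma\|v+w_\sigma\|_r^r&=\|v\|_r^r+\lim_\sigma\|w_\sigma\|_r^r,\\
\lim_\sigma\|v+w_\sigma\|_\infty&=\max\big(\|v\|_\infty,\lim_\sigma\|w_\sigma\|_\infty\big).
\end{aligned}
\end{equation}
Subtracting the weak limit, we deduce that for a weakly convergent bounded family $(y_\sigma)$ in $\ell_r$, respectively in $c_0$,
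\begin{equation}\label{copies}
\begin{aligned}
\lim_\sigma\lim_\tau\|y_\sigma-y_\tau\|_r&\le2^{1/r}\lim_\sigma\|y_\sigma\|_r,\\
\lim_\sigma\lim_\tau\|y_\sigma-y_\tau\|_\infty&\le\lim_\sigma\|y_\sigma\|_\infty.
\end{aligned}
\end{equation}

\begin{Lem}\label{sum}
Suppose that the norm of $X$ has the form $\|x\|=\|M(x)\|_r$, where $M(x)=(M_\lambda(x))_{\lambda\in\Lambda}$ and the $M_\lambda$ are seminorms. Let $(y_\sigma)$ be a bounded family in $X$ such that, for some $\kappa\ge0$,
\[
\lim_\sigma\lim_\tau M_\lambda(y_\sigma-y_\tau)\le\kappa\lim_\sigma M_\lambda(y_\sigma)\qquad(\lambda\in\Lambda).
\]
If $(\mu_\sigma)$ is bounded in $\ell_r(\Lambda)$, with weak limit $\bar\mu$, and $\mu_\sigma\ge M(y_\sigma)$, then
\[
\lim_\sigma\lim_\tau\|y_\sigma-y_\tau\|^r\le\kappa^r\|\bar\mu\|_r^r+2\lim_\sigma\|\mu_\sigma-\bar\mu\|_r^r.
\]
\end{Lem}

\begin{proof}
Let $A\subset\Lambda$ be finite. The coordinates in $A$ contribute at most $\kappa^r\|\bar\mu\|_r^r$ to the left side. Outside $A$ we use $M(y_\sigma-y_\tau)\le2\bar\mu+\nu_\sigma+\nu_\tau$, where $\nu_\sigma=\mu_\sigma-\bar\mu$. By \eqref{disjoint}, these coordinates contribute at most
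\[
\big(2\|1_{\Lambda\setminus A}\bar\mu\|_r+2^{1/r}\lim_\sigma\|\nu_\sigma\|_r\big)^r.
\]
Now let $A$ increase to $\Lambda$.
\end{proof}

In the rest of this section, $X$ is the space of sequences $x=(x_n)_{n\ge1}$ in $\ell_6$ such that
\[
\|x\|=\Big(\sum_{n=1}^\infty\Big(\|x_n\|_\infty^6+\frac1n\|x_n\|_6^6\Big)\Big)^{1/6}<\infty.
\]
It is an $\ell_6$-sum of spaces isomorphic to $\ell_6$, so it is separable and reflexive. We have $\|x\|=\|M(x)\|_6$, where $M(x)$ lists the seminorms $\|x_n\|_\infty$ and $n^{-1/6}|x_n(k)|$. By \eqref{copies}, Lemma \ref{sum} applies to every bounded family in $X$, with $\kappa=1$.

The next proposition shows that an embedding with distortion at most $2$ is very rigid. We write $g_j=M(z_j)$, and $g_j^3$ for its coordinatewise cube, which takes values in the unit ball of $\ell_2(\Lambda)$.

\begin{Prop}\label{rigid}
There is an absolute constant $C$ such that, if $N\ge3$ and $f:T_N\to X$ satisfies \eqref{scaled} with $D\le2$, then
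\[
(2/D)^6\le1+CN^{-4}\qquad\text{and}\qquad\E_0\|g_N^3-g_{N-1}^3\|_2\le2\sqrt C\,N^{-2}.
\]
\end{Prop}

\begin{proof}
Put $\Delta_i=\E_i-\E_{i-1}$. Iterating \eqref{disjoint}, we see that every bounded $g:\Omega_N\to\ell_6(\Lambda)$ satisfies
\begin{equation}\label{pyth}
\nU{g}^6=\nU{\E_ag}^6+\sum_{i=a+1}^N\nU{\Delta_ig}^6\qquad(0\le a<N).
\end{equation}
Let $1\le L\le N$, $a=N-L$ and $\mu=\frac1L\sum_{j=a+1}^Ng_j$. For fixed $u\in\N^a$, apply Lemma \ref{sum} to
\[
y_\sigma=\frac{f(u\frown\sigma)-f(u)}L,\qquad\mu_\sigma=\mu(u\frown\sigma)\qquad(\sigma\in\N^L),
\]
along the product ultrafilter. We have $\|y_\sigma-y_\tau\|\ge2/D$ when $\sigma$ and $\tau$ have different first entries. Taking the limit over $u$ and using \eqref{pyth}, we obtain
\begin{equation}\label{gain}
1\le(2/D)^6\le\nU{\E_a\mu}^6+2\sum_{i=a+1}^N\nU{\Delta_i\mu}^6.
\end{equation}

For $1\le\ell\le N$ and $i=N+1-\ell$, put $\gamma_\ell=\sum_{j=i}^N\nU{\Delta_ig_j}^6$. Let $\Phi_L=\sum_{\ell\le L}\gamma_\ell$. Recall that $\nU{g_j}\le1$ and that $\Delta_ig_j=0$ for $i>j$. By \eqref{pyth} and convexity,
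\[
\nU{\E_a\mu}^6\le\frac1L\sum_{j=a+1}^N\nU{\E_ag_j}^6\le1-\frac{\Phi_L}L.
\]
In particular $\Phi_L\le L$. For $\ell\le L$ and $i=N+1-\ell$, H\"older's inequality gives
\begin{equation}\label{holder}
\nU{\Delta_i\mu}^6\le L^{-6}\ell^5\gamma_\ell.
\end{equation}
So \eqref{gain} implies $L^5\Phi_L\le2\sum_{\ell\le L}\ell^5\gamma_\ell$. In terms of $S_L=\sum_{\ell\le L}(L^5-\ell^5)\gamma_\ell$, this says $2S_L\le L^5\Phi_L$. Hence, for $L<N$,
\[
S_{L+1}-S_L=\big((L+1)^5-L^5\big)\Phi_L\ge5L^4\Phi_L\ge\frac{10}LS_L.
\]
Since $S_N\le N^6$ and $S_3\ge\Phi_2$, it follows that
\[
N^6\ge\Phi_2\prod_{L=3}^{N-1}\frac{L+10}L\ge\frac{N^{10}}{12!}\,\Phi_2.
\]
Thus $\Phi_2\le CN^{-4}$ with $C=12!$.

Now take $L=2$, so that $\mu=(g_{N-1}+g_N)/2$. By \eqref{gain}, \eqref{pyth} and \eqref{holder},
\[
1\le(2/D)^6\le\nU{\mu}^6+CN^{-4}.
\]
For real numbers $p,q\ge0$ we have
\[
\Big(\frac{p+q}2\Big)^6\le\Big(\frac{p^3+q^3}2\Big)^2=\frac{p^6+q^6}2-\frac{(p^3-q^3)^2}4.
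\]
Therefore $\nU{\mu}^6\le1-\frac14(\E_0\|g_N^3-g_{N-1}^3\|_2)^2$, and both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Index the unit vectors of the $n$-th summand of $X$ by the nodes of $T_N$, and put
\[
F(s)=\sum_{\emptyset<t\le s}\ \sum_{\emptyset<v\le t}e_v.
\]
This map is $(1+N/n)^{1/6}$-Lipschitz, and $\|F(s)-F(s')\|\ge\max(d,d')$. Letting $n\to\infty$ gives $c_X(T_N)\le2$. Proposition \ref{rigid} shows that $c_X(T_N)\to2$, and Theorem \ref{main} then gives $c_X(T_\infty)=2$.

Suppose that $f:T_\infty\to X$ satisfies \eqref{scaled} with $D=2$. Let $\eta=1/192$, and choose $k\ge2$ such that $2\sqrt C\sum_{j>k}j^{-2}<\eta$. Proposition \ref{rigid}, applied to the restrictions of $f$ to the finite trees, gives $\E_0\|g_{2k}^3-g_k^3\|_2<\eta$. So we can fix $u\in\N^k$ with
\[
(\E_k\|g_{2k}^3-g_k^3\|_2)(u)<\eta.
\]
Applying the same proposition to the map $s\mapsto f(u\frown s)$, we get
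\[
(\E_k\|g_{k+j}^3-g_{k+j-1}^3\|_2)(u)\le2\sqrt C\,j^{-2}\qquad(j\ge3).
\]
Consequently $(\E_k\|g_j^3-g_k^3\|_2)(u)<2\eta$ for all $j\ge2k$.

Choose $n_0$ such that the coordinates of the fixed vector $g_k(u)^3$ which come from the summands $n>n_0$ have $\ell_2$-norm less than $\eta$. Let $P$ be the projection of $X$ onto its first $n_0$ summands. Then
\[
(\E_k\|z_j-Pz_j\|^3)(u)<3\eta=4^{-3}\qquad(j\ge2k).
\]
Fix $N$. The set $A$ of those $\sigma\in\N^{k+N}$ for which $\|z_j-Pz_j\|<\frac14$ at $u\frown\sigma$, for all $2k<j\le2k+N$, is large. The sequences $\xi$ of length at most $k+N$ with $(\E_{|\xi|}1_A)(\xi)=1$ contain a subtree of height $k+N$ in which every non-terminal node has infinitely many successors. Take a node $\xi$ of length $k$ in this subtree. Above $u\frown\xi$ we obtain an isometric copy of $T_N$ on which $f-Pf$ is $\frac14$-Lipschitz. On this copy $Pf$ has distortion at most $4$.

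Thus $c_{PX}(T_N)\le4$ for all $N$. But $PX$ is isomorphic to $\ell_6$, and $\Sz(\ell_6)=\Sz(\ell_6^*)=\omega$. This contradicts Theorem \ref{bkl}.
\end{proof}

\section{The possible values of the distortion}

Fix $\alpha$ and $\beta$ as in Theorem \ref{range}, and define $r\in(1,\infty)$ by $\beta=2^{1-1/r}$. Let $E=(\sum_N\ell_\infty^N(\ell_r))_{\ell_r}$. We view it as a space of functions on
\[
\Gamma=\{(N,i,k):\ N,k\in\N,\ 1\le i\le N\},
\]
with the norm $\|x\|_E=(\sum_N\max_{i\le N}\|x(N,i,\cdot)\|_r^r)^{1/r}$. The points of $\Gamma$ with a given $N$ form a \emph{block}, and those with a given $(N,i)$ form a \emph{row}. Two distinct points are \emph{linked} if they lie in the same row or in different blocks. Put
\[
p(x)=\sup\{|x(\gamma)|+|x(\gamma')|:\ \gamma,\gamma'\text{ linked}\},\qquad\|x\|=\max\big(\|x\|_E,\ p(x)/\alpha\big).
\]
Since $p(x)\le2\|x\|_\infty\le2\|x\|_E$, this is an equivalent norm on the separable reflexive space $E$. In this section $X$ denotes $E$ with this norm.

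Let $(y_n)$ be a sequence in $B_X$ and let $\Gamma_0\subset\Gamma$ be finite. By \eqref{copies}, Lemma \ref{sum} applies to $E$ with $\kappa=2^{1/r}=2/\beta$. Together with \eqref{disjoint} it gives $\lim_n\lim_m\|y_n-y_m\|_E\le2/\beta$. The coordinates in $\Gamma_0$ converge, so the second estimate in \eqref{copies} can be applied outside $\Gamma_0$. We obtain, with limits along $\U$,
\begin{equation}\label{sep}
\lim_n\lim_m\|y_n-y_m\|\le\max\Big(\frac2\beta,\ \frac2\alpha\lim_n\|1_{\Gamma\setminus\Gamma_0}y_n\|_\infty\Big).
\end{equation}

Theorem \ref{range} is the conjunction of the next two propositions.

\begin{Prop}
We have $c_X(T_N)=\alpha$ for all $N\ge1$, and $c_X(T_\infty)\le\beta$.
\end{Prop}

\begin{proof}
If $f:T_1\to X$ satisfies \eqref{scaled}, then \eqref{sep}, applied to $y_n=f(n)-f(\emptyset)$, gives $2/D\le2/\alpha$. So $c_X(T_N)\ge\alpha$.

Fix an injection $\iota:T_\infty\to\N$. For $1\le|t|\le N$ put
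\[
x_t^N=\sum_{\emptyset<v\le t}e_{(N,|v|,\iota(v))}.
\]
Then $\|x_t^N\|_E=p(x_t^N)=1$. Hence $F_N(s)=\sum_{\emptyset<t\le s}x_t^N$ is $1$-Lipschitz from $T_N$ into $X$. For $s\ne s'$, the vector $F_N(s)-F_N(s')$ takes the values $d$ and $-d'$ at two points of the row $(N,|u|+1)$. Therefore $\|F_N(s)-F_N(s')\|\ge\rho(s,s')/\alpha$, and $c_X(T_N)=\alpha$.

Now take large integers $K\ge2^r$ and $R\ge2$. For $l\ge0$ and $1\le|t|<R^{l+1}$, put
\[
x_{t,l}=K^{-1/r}\sum_{i=1}^Kx_t^{R^{l+i}}.
\]
Then $\|x_{t,l}\|_E=1$ and $p(x_{t,l})\le2K^{-1/r}\le1$. Let $l(t)$ be defined by $R^{l(t)}\le|t|<R^{l(t)+1}$. The map $F(s)=\sum_{\emptyset<t\le s}x_{t,l(t)}$ is $1$-Lipschitz from $T_\infty$ into $X$.

Let $s\ne s'$ with $d\ge d'$. In $F(s)-F(s')$, replace every $x_{t,l(t)}$ by $x_{t,l(s)}$. By the computation for $F_N$, the resulting vector has $E$-norm at least $(d^r+d'^r)^{1/r}\ge\rho(s,s')/\beta$. A replacement with $|t|\ge|s|/R$ costs at most $(2/K)^{1/r}$ in $E$-norm. By \eqref{low} there are at most $2d/R$ other replacements, each costing at most $2$. Thus
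\[
\|F(s)-F(s')\|\ge\Big(\frac1\beta-\Big(\frac2K\Big)^{1/r}-\frac4R\Big)\rho(s,s').
\]
Letting $K,R\to\infty$ gives $c_X(T_\infty)\le\beta$.
\end{proof}

\begin{Prop}
We have $c_X(T_\infty)\ge\beta$.
\end{Prop}

\begin{proof}
Suppose that $f:T_\infty\to X$ satisfies \eqref{scaled} with $D<\beta$, and put $c=\alpha/\beta$. We show that $f$ is forced to use a single block along some branch, and then that one block is not enough.

Let $u\in T_\infty$, let $L\ge1$ and let $\Gamma_0\subset\Gamma$ be finite. We claim that, for all but finitely many $n$, every $s\ge u\frown n$ of length $|u|+L$ satisfies
\[
\|1_{\Gamma\setminus\Gamma_0}(f(s)-f(u))\|_\infty\ge cL.
\]
Otherwise there is a sequence $(s_n)$ of counterexamples lying above distinct successors of $u$. The vectors $y_n=(f(s_n)-f(u))/L$ are in $B_X$ and are $2/D$-separated. Then \eqref{sep} gives $2/D\le2/\beta$, a contradiction.

We build a branch $\emptyset=u_0<u_1<\cdots$ with $|u_j|=j$, and we write $v_j=f(u_j)-f(u_{j-1})$. Once $u_h$ is chosen, let $\Gamma_h$ be the finite set of those $\gamma$ such that $|v_j(\gamma)|\ge c/4$ for some $j\le h$. Choose $u_{h+1}$ so that the claim holds for $u=u_h$, $\Gamma_0=\Gamma_h$ and all $L\le h$. Then for $1\le L\le h$ there is a point $\gamma_{h,L}\notin\Gamma_h$ with
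\begin{equation}\label{heavy}
\sum_{j=h+1}^{h+L}|v_j(\gamma_{h,L})|\ge cL.
\end{equation}

Since $\beta<2$, there is $L_0$ such that $2L>\beta(L+1)$ for all $L\ge L_0$. Let $L_0\le L\le h$, and let $\gamma'$ be $\gamma_{h+1,L}$ or, if $L<h$, $\gamma_{h,L+1}$. If $\gamma_{h,L}$ and $\gamma'$ were in different blocks, they would be linked. As $p(v_j)\le\alpha$, we would get
\[
2cL\le\sum_{j=h+1}^{h+L+1}\big(|v_j(\gamma_{h,L})|+|v_j(\gamma')|\big)\le\alpha(L+1),
\]
contrary to the choice of $L_0$. It follows that all the points $\gamma_{h,L}$ with $L_0\le L\le h$ lie in the same block, say the $N$-th.

Call a pair $(j,\gamma)$ \emph{active} if $\gamma$ is in this block and $|v_j(\gamma)|\ge c/4$. Its \emph{age} is $j-j_0$, where $j_0$ is the least index such that $(j_0,\gamma)$ is active. Since $\|v_j\|_E\le1$, each $j$ belongs to at most $N(4/c)^r$ active pairs.

Fix an integer $A\ge\max(L_0,4/c)$, and let $L=A^k\le h$ with $k\ge1$. By \eqref{heavy}, at least $3cL/4$ of the pairs $(j,\gamma_{h,L})$ with $h<j\le h+L$ are active. Their ages are distinct, and they are smaller than $L$ because $\gamma_{h,L}\notin\Gamma_h$. At most $A^{k-1}\le cL/4$ of these ages are smaller than $A^{k-1}$. So at least $cL/2$ of these pairs have age in $[A^{k-1},A^k)$.

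Finally let $H=A^m$. For each $k=1,\dots,m$, partition $(H,2H]$ into intervals of length $A^k$. We find at least $cH/2$ active pairs with $H<j\le2H$ and age in $[A^{k-1},A^k)$. These ranges of ages are disjoint, so
\[
mcH/2\le N(4/c)^rH.
\]
This is false for large $m$.
\end{proof}

Since $T_\infty$ embeds isometrically into $\ell_1$, Theorems \ref{main}, \ref{sharp} and \ref{range} have the following consequence.

\begin{Cor}
As $X$ ranges over all Banach spaces, each of the quantities $\sup_Nc_X(T_N)$ and $c_X(T_\infty)$ takes exactly the values in $[1,2]\cup\{\infty\}$. The finite pairs $(\sup_Nc_X(T_N),c_X(T_\infty))$ lie in the triangle $\{(\alpha,\beta):1\le\alpha\le\beta\le2\}$. They include $(2,2)$ and every point of this triangle with $\beta<2$.
\end{Cor}

\begin{remark}
We do not know which of the remaining boundary points $(\alpha,2)$, with $\alpha<2$, are attained.
\end{remark}

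\end{document}
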